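\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Lengths of $p$-adic cycles and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $K$ be a finite extension of $\Q_p$ with ramification index $e$, and
let $p^k$ be the $p$-part of the period of a $K$-rational periodic point of
an integral power series acting on the open unit disc. Zieve proved that
$p^k=O(e)$, and cyclotomic fields show that this order of growth can occur.
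We show that it can occur only if $e$ is a bounded multiple of a power of
$p$. If $K/\Q_p$ is tamely ramified we get $p^k=O(e^{\theta})$ with
$\theta=\log p/\log(2p-1)$, while every $K$ has cycles with
$p^k\gg e^{1/2}$. The upper bounds apply to polynomials over $\O_K$ and to
rational maps with good reduction.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Q_p$. Write $\O_K$ for the
ring of integers of $K$, $\P_K$ for its maximal ideal, and $\F$ for its
residue field. Factor the ramification index of $K/\Q_p$ as $e=p^we'$, with
$p\nmid e'$. A power series $f\in\O_K[[x]]$ with $f(0)\in\P_K$ maps $\P_K$
into itself, and we denote its $n$th iterate by $f^{\circ n}$. We say that
$f$ has {\em type} $(r,k)$ if the image of $f'(0)$ in $\F$ has
multiplicative order $r$ and $0$ is a periodic point of $f$ with exact
period $rp^k$. Our main result is this:

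\begin{theorem} \label{main}
Suppose $f\in\O_K[[x]]$ has type $(r,k)$. Set $s=1$ if $r=1$, and $s=2r$ if
$r>1$. Then either $k\le w+1$ or
\begin{equation} \label{bound}
e'>s(p-1)^2(2p-1)^{k-w-2}.
\end{equation}
\end{theorem}

Power series of this kind govern the periods of $p$-adic dynamical systems.
Let $\varphi\in K(x)$ have degree at least 2 and good reduction, and let
$P\in{\mathbb P}^1(K)$; or let $\varphi\in\O_K[x]$ and $P\in\O_K$. Suppose
$P$ has exact period $n$ and its reduction has exact period $m<n$. Then
$n=mrp^k$, and the expansion of $\varphi^{\circ m}$ in an integral
coordinate centered at $P$ has type $(r,k)$; see \cite{MS}, \cite{Pe1}, and
\cite[Th.\:2.21]{Si}. The factors $m$ and $r$ are controlled by the residue
field, so the difficulty in finding the possible periods lies in the
exponent $k$.

Pezda found all cycle lengths of polynomial maps over unramified discrete
valuation rings \cite{Pe3} and in characteristic $p$ \cite{Pe2}. For
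ramified $K$ the problem is open. Bounds for $k$ in terms of $e$ were given
in \cite{MS} and \cite{Pe1}, and in higher dimensions by Hutz \cite{Hu}.
The strongest one-variable bound we know of is due to Zieve \cite{Zi} (see
\cite[Th.\:2.28]{Si}). It states that
\begin{equation} \label{zieve}
p^{k-1}\le\frac{2e}{p-1},
\end{equation}
where the factor 2 may be omitted if $p=2$. Multiplication by a primitive
$p^k$th root of unity shows that $p^k$ can indeed grow linearly with $e$.
Theorem~\ref{main} says that linear growth requires $e'$ to stay bounded.

In the other direction we have the following existence statements.

\begin{theorem} \label{exist}
Let $k\ge1$. \\[.1cm]
(a) If $r$ divides $|\F^{\times}|$ and $e\ge rp^k(p^{k-1}+1)$ then there is
a polynomial of type $(r,k)$ over $\O_K$. \\[.1cm]
(b) For every integer $d\ge p-1$ there is a finite extension of $\Q_p$ with
residue field $\F$ and ramification index $p^{k-1}d$ whose ring of integers
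admits a polynomial of type $(1,k)$.
\end{theorem}

Let $k(K)$ denote the largest $k$ which occurs in the type of a power series
over $\O_K$. Combining the two theorems gives:

\begin{cor} \label{special}
(a) If $p-1\le e'\le(p-1)^2$ then the maximum of $k(K)$ over all fields $K$
with ramification index $p^we'$ is exactly $w+1$. \\[.1cm]
(b) If $K/\Q_p$ is tamely ramified then
\begin{equation}
(e/2p)^{1/2}<p^{k(K)}<p^2e^{\theta},\qquad
\theta=\frac{\log p}{\log(2p-1)}<1.
\end{equation}
\end{cor}

Thus (\ref{zieve}) has the wrong order of magnitude for tamely ramified
fields. These results fall short of a determination of all cycle lengths.
In particular, we do not know the true exponent in
Corollary~\ref{special}(b); for $p=2$ it lies between $0.5$ and $0.631$.

The proof of Theorem~\ref{main} passes to characteristic $p$ through the
isomorphism $\O_K/(p)\cong\F[X]/(X^e)$, as in the theory of close local
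fields of Krasner and Deligne \cite{D}. In Section~\ref{reduction} we
identify $e$ with a valuation attached to an orbit in characteristic $p$.
This uses the observation, which underlies Lubin's proof of Sen's theorem
\cite{Lu}, that quotients of successive $p$-power iterates are Eisenstein
series. In Section~\ref{translation} we show that the sizes of the
$p$-power iterates of a map close to a translation are often determined by
the first two. This is an analog for discs without fixed points of results
of Keating \cite{Ke} and Laubie and Sa\"{\i}ne \cite{LS} on ramification
numbers in the Nottingham group. In Section~\ref{proof} we combine it with
a count of periodic points to prove Theorem~\ref{main}. In
Section~\ref{long} we prove Theorem~\ref{exist}, and show that for odd $p$
the constant $2p-1$ is best possible in the characteristic $p$ part of the
argument.

\section{Reduction to characteristic $p$} \label{reduction}

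Let $h$ be a polynomial over a commutative ring, or a power series over a
complete Noetherian local ring whose constant term lies in the maximal
ideal. Set $H(y,x)=(h(y)-h(x))/(y-x)$ and
\begin{equation} \label{Q}
Q_h(x)=\sum_{n=0}^{p-1}\,\prod_{i=0}^{n-1}
H(h^{\circ(i+1)}(x),h^{\circ i}(x)).
\end{equation}
Then $h^{\circ p}(x)-x=(h(x)-x)Q_h(x)$, and the formation of $Q_h$ commutes
with local homomorphisms of the coefficient ring. If $h(\beta)=\beta$ and
$\mu=h'(\beta)$ then
\begin{equation} \label{fixed}
Q_h(\beta)=1+\mu+\dots+\mu^{p-1},
\end{equation}
which equals $(\mu-1)^{p-1}$ in characteristic $p$. Given $f$ and $r$ we
define
\begin{equation}
m_j=rp^j,\qquad G_j(x)=f^{\circ m_j}(x)-x,\qquad
\Phi_{j+1}=Q_{f^{\circ m_j}}
\end{equation}
for $j\ge0$. Thus $G_j=G_0\Phi_1\cdots\Phi_j$.

Let $W$ be the ring of Witt vectors of $\F$, and let $v$ be the valuation
on $\F(\!(X)\!)$ with $v(X)=1$.

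\begin{prop} \label{reduce}
Let $k\ge2$ and suppose there is a power series of type $(r,k)$ over
$\O_K$. Then there is a polynomial $f\in\F[[X]][x]$ such that
$v(f(0))\ge1$, the image of $f'(0)$ in $\F$ has order $r$, the polynomial
$G_k$ has only simple roots, and $v(\Phi_k(0))=e$.
\end{prop}

\proof Write $\O_K=W[[X]]/(E)$, where $E$ is an Eisenstein polynomial of
degree $e$. Lift the given series to $\tilde{f}\in W[[X]][[x]]$ with
$\tilde{f}(0)\in XW[[X]]$, and let $D(X)\in W[[X]]$ be the value of
$\Phi_k(0)$ for $\tilde{f}$. Over $\O_K$ we have $G_k(0)=0$ and
$G_{k-1}(0)\ne0$, so $E$ divides $D$. When we set $X=0$ the origin becomes
a fixed point. Hence (\ref{fixed}) gives $D(0)=1+\mu+\dots+\mu^{p-1}$,
where $\mu$ is the $p^{k-1}$th power of an element of $1+pW$. Since $k\ge2$
we have $\mu\equiv1\pmod{p^2}$, and so $D(0)\equiv p\pmod{p^2}$. Therefore
$D/E$ is a unit. It follows that the reduction of $\tilde{f}$ modulo $p$
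satisfies $v(\Phi_k(0))=e$.

By (\ref{Q}), this equality is not affected if we alter the reduction by an
element of the ideal $(X^{e+1},x^{e+2})$. Let $N\ge e+2$ be a multiple of
$p$. The polynomials of degree $N$ which can be obtained by such an
alteration are Zariski dense among all polynomials of degree $N$. The
discriminant of $G_k$ is a polynomial in the coefficients of $f$, and it is
not identically zero, since $G_k'=-1$ when $f(x)=x^N$. Hence we can arrange
for the roots of $G_k$ to be simple. \qed

\section{Maps close to a translation} \label{translation}

From now on $C$ denotes a complete algebraically closed field of
characteristic $p$, with valuation $v$, value group $\Q$, and valuation
ring $\O_C$. In this section it is convenient to use the corresponding
absolute value. Let $C\langle x\rangle$ be the ring of power series which
converge on the closed unit disc, with its Gauss norm $|\cdot|$. We write
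$O(t)$ for an element of norm at most $t$. We say that
$F\in C\langle x\rangle$ is {\em nearly constant} if $|F-F(0)|<|F(0)|$;
such an $F$ is a unit. Let $\partial=d/dx$, and let $F^{[n]}$ denote the
$n$th Hasse derivative of $F$, so that $|F^{[n]}|\le|F|$.

Let $h(x)=x+g(x)$, where $g$ is nearly constant with norm $\eta<1$. Define
operators $\sigma F=F\circ h$ and $\Delta=\sigma-1$. Then
$\Delta^p=\sigma^p-1$, and Taylor's formula gives
\begin{equation} \label{taylor}
\Delta F=\sum_{n\ge1}g^nF^{[n]}=gF'+O(\eta^2|F|).
\end{equation}
Hochschild's formula \cite[Th.\:25.5]{Ma} states that
$(a\xi)^p=a^p\xi^p+(a\xi)^{p-1}(a)\,\xi$ for any derivation $\xi$ of a ring
of characteristic $p$ and any element $a$ of the ring. Taking
$\xi=g\partial$ and $a=1/g$, and using $\partial^p=0$, we find that
$(g\partial)^px=-g^{p+1}\partial^{p-1}(1/g)$. Hence by (\ref{taylor}),
\begin{equation} \label{curv}
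h^{\circ p}(x)-x=\Delta^px=-g^{p+1}\partial^{p-1}(1/g)+O(\eta^{p+1}).
\end{equation}

\begin{lemma} \label{stable}
With $h$ as above, set $\gamma_n=|h^{\circ p^n}(x)-x|$. Assume that
$G=h^{\circ p}(x)-x$ is nearly constant and that $\gamma=\gamma_1$
satisfies
\begin{equation} \label{hyp}
\gamma/\eta>\eta^{p(p-1)}.
\end{equation}
Then $\gamma_{n+1}/\gamma_n=(\gamma/\eta)^{p^n}$ for all $n\ge0$.
\end{lemma}

\proof Set $\epsilon=g(0)$. The operator $\Delta-\epsilon\partial$ has norm
less than $\eta$, so $\Delta^n-\epsilon^n\partial^n$ has norm less than
$\eta^n$ for $n\ge1$. In particular $\gamma<\eta^p$. By separating the
terms whose degree is congruent to $-1$ modulo $p$ we can write
\begin{equation} \label{split}
1/G=L'+Ax^{p-1},
\end{equation}
with $L\in C\langle x\rangle$, $A\in C\langle x^p\rangle$, and
$|L|,|A|\le1/\gamma$. We claim that
\begin{equation} \label{claim}
|1-\epsilon^pA|<\max\{1,\eta^p|A|\}.
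\end{equation}

Since $h$ commutes with $h^{\circ p}$ we have
\begin{equation} \label{commute}
\sigma G=h(x+G)-h(x)=h'G+O(\eta\gamma^2),
\end{equation}
and hence $h'\cdot\sigma(1/G)=1/G+O(\eta)$. Substituting (\ref{split}) into
this formula gives
\begin{equation} \label{dL}
(\Delta L)'+\sigma(A)(x+g)^{p-1}(1+g')-Ax^{p-1}=O(\eta).
\end{equation}
Because $\sigma(x^p)=x^p+g^p$, the operator $\Delta$ preserves
$C\langle x^p\rangle$ and has norm at most $\eta^p$ there. We also have
$(x+g)^{p-1}(1+g')=x^{p-1}+(gx^{p-1})'+O(\eta^2)$ and $A'=0$. It now
follows from (\ref{dL}) that the derivative of $\Delta L+Agx^{p-1}$ has
norm at most $\max\{\eta,\eta^2|A|\}$. Let $U$ be the sum of the terms of
$\Delta L+Agx^{p-1}$ whose degree is divisible by $p$, and let $V$ be the
sum of the other terms. Then
\begin{equation} \label{UV}
\Delta L=-Agx^{p-1}+U+V,\qquad|U|\le\eta/\gamma,\qquad
|V|\le\max\{\eta,\eta^2|A|\}.
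\end{equation}

Apply $\Delta^{p-1}$ to the equation in (\ref{UV}). On the left we get
\begin{equation}
L(x+G)-L(x)=GL'+O(\gamma)=1-GAx^{p-1}+O(\gamma).
\end{equation}
Since $\gamma<\eta^p$, this differs from 1 by an element of norm less than
$M=\max\{1,\eta^p|A|\}$. On the right, $\Delta^{p-1}(-Agx^{p-1})$ differs
from $-\epsilon^p\partial^{p-1}(Ax^{p-1})=\epsilon^pA$ by an element of
norm less than $M$, and
$|\Delta^{p-1}V|\le\max\{\eta^p,\eta^{p+1}|A|\}<M$. Finally, since
$U\in C\langle x^p\rangle$ we have
$|\Delta^{p-1}U|\le\eta^{p(p-1)}\eta/\gamma$, so (\ref{hyp}) gives
\begin{equation} \label{Usmall}
|\Delta^{p-1}U|<1.
\end{equation}
This proves (\ref{claim}). Note that (\ref{hyp}) was used only to get
(\ref{Usmall}).

It follows from (\ref{claim}) that $A$ is nearly constant with norm
$\eta^{-p}$. Since $\partial^{p-1}(1/G)=-A$, applying (\ref{curv}) to
$h^{\circ p}$ gives
\begin{equation}
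h^{\circ p^2}(x)-x=G^{p+1}A+O(\gamma^{p+1}).
\end{equation}
This series is therefore nearly constant, and
$\gamma_2/\gamma=(\gamma/\eta)^p>\gamma^{p(p-1)}$. Thus $h^{\circ p}$
satisfies the hypotheses of the lemma, and the result follows by induction.
\qed\medskip

For $p=2$ we need a refinement which takes the preceding iterate into
account.

\begin{lemma} \label{two}
Let $p=2$ and suppose that $h=h_0\circ h_0$, where $h_0(x)=x+g_0(x)$ and
$|g_0|=\eta_0<1$. Set $\kappa=\max\{\eta/\eta_0,\eta_0^2\}$. Then
Lemma~\ref{stable} remains valid with (\ref{hyp}) replaced by
$\gamma/\eta>\kappa\eta^2$.
\end{lemma}

\proof We may assume that (\ref{hyp}) fails, so that $\gamma\le\eta^3$. It
suffices to prove (\ref{Usmall}). Set $\Psi=g/G$; then
$|\Psi|=\eta/\gamma$. Since $G=\Delta g$, we have
$\sigma g=g(1+O(\eta^2))$, and (\ref{taylor}) gives $|g'|\le\eta^2$. Hence
$\sigma G=G(1+O(\eta^2))$ by (\ref{commute}). It follows that
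$|\Delta\Psi|\le\eta^2|\Psi|$, so another application of (\ref{taylor})
gives $|\Psi'|\le\eta|\Psi|$. The same bound holds for
$\Psi^{[3]}=(\Psi')^{[2]}$.

As in (\ref{commute}) we have $g\circ h_0=h_0'g+O(\eta_0\eta^2)$ and
$G\circ h_0=h_0'G+O(\eta_0\gamma^2)$. Therefore
$|\Psi\circ h_0-\Psi|\le\eta_0\eta|\Psi|$. Comparing this with
\begin{equation}
\Psi\circ h_0-\Psi=g_0\Psi'+g_0^2\Psi^{[2]}+g_0^3\Psi^{[3]}
+O(\eta_0^4|\Psi|)
\end{equation}
we get $|\Psi^{[2]}|\le\kappa|\Psi|$.

By (\ref{taylor}), (\ref{split}), and (\ref{UV}) we have
$U=\Psi+O(\eta|\Psi|)$. Since $\eta\le\kappa$ it follows that
$|U^{[2]}|\le\kappa|\Psi|$. The odd Hasse derivatives of $U$ vanish, so
\begin{equation}
|\Delta U|\le\max\{\eta^2|U^{[2]}|,\eta^4|U|\}\le\kappa\eta^3/\gamma<1,
\end{equation}
as required. \qed

\section{Proof of Theorem~\ref{main}} \label{proof}

We compare two ways of estimating $v(\Phi_j(0))$. If $\Phi_j$ has a root
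close to 0 then it has a whole cycle of roots close to the orbit of 0, and
$v(\Phi_j(0))$ is large. If $v(\Phi_j(0))$ is small then the results of
Section~\ref{translation} apply, and show that $v(\Phi_k(0))$ is
$p^{k-j}v(\Phi_j(0))$. The constant $2p-1$ appears when we choose the disc
on which these two arguments meet.

For rational $\rho>0$ let $B(\rho)=\{z\in C:v(z)\ge\rho\}$, and set
$v_{\rho}(\sum c_nx^n)=\min\{v(c_n)+n\rho\}$. This is a valuation on $C[x]$
which is nondecreasing in $\rho$. For $z\in B(\rho)$ we have
$v(F(z))\ge v_{\rho}(F)$, with equality if $F$ has no root in $B(\rho)$.

Throughout this section we fix $k\ge1$ and $f\in\O_C[x]$ such that
$v(f(0))\ge1$, the residue class of $f'(0)$ has order $r$, and all roots of
$G_k$ with positive valuation are simple. Set $x_n=f^{\circ n}(0)$. Then
$v(x_n)\ge v(x_m)\ge1$ whenever $m$ divides $n$.

If $r\nmid n$ then $f^{\circ n}(x)-x$ has exactly one root with positive
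valuation, since its linear coefficient is a unit. Hence if $r>1$ then $f$
has a unique fixed point $\beta_0$ with positive valuation, and every other
periodic point with positive valuation has period divisible by $r$. In this
case $v(\beta_0)\ge1$, and we set $\Phi_0=G_0/(x-\beta_0)$.

\begin{lemma} \label{orbit}
Let $1\le l\le k$, or let $l=0$ and $r>1$. If $\Phi_l$ has a root in
$B(\rho)$ then
\begin{equation}
v_{\rho}(\Phi_l)\ge\sum_{n=0}^{m_l-1}\min\{\rho,v(x_n)\}.
\end{equation}
\end{lemma}

\proof Let $\beta$ be such a root. Since $\beta$ is a simple root of $G_k$,
the preceding remarks show that its exact period is $m_l$. Hence the points
$f^{\circ n}(\beta)$ for $0\le n<m_l$ are distinct roots of
$\Phi_l\in\O_C[x]$. Since $v(f^{\circ n}(\beta)-x_n)\ge\rho$ we have
$v_{\rho}(x-f^{\circ n}(\beta))=\min\{\rho,v(x_n)\}$. \qed\medskip

Let $s$ be as in Theorem~\ref{main}, and set $t_j=s(2p-1)^j$. Let $a_0=1$
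if $r=1$ and $a_0=r+1$ if $r>1$, and let $b_0=r-1$. For $j\ge1$ define
\begin{equation} \label{seq}
d_j=(p-1)t_{j-1},\qquad a_j=a_{j-1}+d_j,\qquad
b_j=pb_{j-1}+(p-1)a_{j-1}.
\end{equation}
By induction we have $a_j+b_j=t_j$. For $n\ge1$ set $\omega(n)=1$ if
$r\nmid n$, and $\omega(n)=a_l$ if $n/m_l$ is an integer prime to $p$. If
$m_i\nmid n$ then $\omega(n)$ depends only on the class of $n$ modulo
$m_i$. It follows that
\begin{equation} \label{bsum}
\sum_{n=1}^{m_i-1}\omega(n)=b_i.
\end{equation}

\begin{prop} \label{growth}
Assume that $v_{1/2}(G_0)\ge a_0$ if $r=1$, and that $v_1(G_0)\ge a_0$ if
$r>1$. Set $\delta_l=v(\Phi_l(0))$. Then there is $1\le j\le k$ with the
following properties: \\[.1cm]
(a) $\delta_l\ge d_l$ for $1\le l<j$. \\[.1cm]
(b) If $j\ge2$ then $\delta_j>(p-1)d_{j-1}$. \\[.1cm]
(c) If $j<k$ then $\delta_j<d_j$ and $\delta_k=p^{k-j}\delta_j$.
\end{prop}

\proof For $j\ge1$ set $i(j)=j-2$ if $p=2$ and $j\ge2$, and set $i(j)=j-1$
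otherwise. Writing $i=i(j)$ we define
\begin{equation}
\rho_j=a_i-t_i/p^{j-i}.
\end{equation}
Since $a_i+b_i=t_i$, in both cases we have
\begin{equation} \label{balance}
p^{j-i}(b_i+\rho_j)=d_j.
\end{equation}
If $i\ge1$ then $\rho_j\ge a_{i-1}$; this amounts to the inequality
$2p-1\le p(p-1)$ for odd $p$, and to $3\le4$ for $p=2$. It follows that
$\rho_1<\rho_2<\cdots$. Furthermore we have $\rho_1\ge\frac12$, and
$\rho_1\ge1$ if $r>1$. Hence
\begin{equation} \label{omega}
\omega(n)\le\rho_j\quad\text{whenever }m_i\nmid n.
\end{equation}

Now let $j$ be the smallest positive integer less than $k$ such that
$v_{\rho_j}(\Phi_j)<d_j$, or let $j=k$ if there is no such integer. Then
(a) holds. Moreover, since $G_l=G_0\Phi_1\cdots\Phi_l$ we have
\begin{equation} \label{Gbound}
v(x_{m_l})\ge v_{\rho}(G_l)\ge a_l
\end{equation}
for $0\le l<j$ and $\rho\ge\rho_{\max\{l,1\}}$.

To prove (b) let $\rho=\rho_{j-1}$, choose $\alpha\in C$ with
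$v(\alpha)=\rho$, and set $g(x)=G_{j-1}(\alpha x)/\alpha$. By
(\ref{Gbound}) the Gauss valuation of $g$ is at least
$a_{j-1}-\rho>a_{j-1}-a_{j-2}=d_{j-1}$. Let $\Delta$ be the difference
operator associated to $x+g(x)$. By Taylor's formula its norm is at most
$|g|$. Since $\Phi_j(\alpha x)=\Delta^{p-1}(g)/g$, we get
$\delta_j\ge v_{\rho}(\Phi_j)>(p-1)d_{j-1}$.

To prove (c) assume $j<k$, and set $i=i(j)$, $\rho=\rho_j$, and
$u=v_{\rho}(\Phi_j)<d_j$. Since the residue field of $C$ is infinite there
is $z\in B(\rho)$ such that $v(z-\beta)\le\rho$ for every root $\beta$ of
$G_k$. Let $\varepsilon>0$ be a small rational number, choose $\alpha$ with
$v(\alpha)=\rho+\varepsilon$, and set
\begin{equation}
g_l(x)=G_l(z+\alpha x)/\alpha\qquad(0\le l\le k).
\end{equation}
Then $x+g_l(x)$ is the conjugate of $f^{\circ m_l}$ by $z+\alpha x$. By
factoring $G_l$ we see that $g_l$ is nearly constant, with Gauss valuation
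\begin{equation}
I_l=v_{\rho}(G_l)-\rho-\varepsilon.
\end{equation}
In particular $I_l-I_{l-1}=v_{\rho}(\Phi_l)$.

We claim that for small $\varepsilon$ the map $h(x)=x+g_{j-1}(x)$ satisfies
the hypotheses of Lemma~\ref{stable} or Lemma~\ref{two}. If $i=j-1$ then
(\ref{Gbound}) gives $I_{j-1}\ge t_{j-1}/p-\varepsilon>0$. Hence
\begin{equation}
p(p-1)I_{j-1}\ge d_j-p(p-1)\varepsilon>u,
\end{equation}
which is (\ref{hyp}). If $p=2$ and $i=j-2$ then we have
$I_{j-2}\ge t_{j-2}/4-\varepsilon>0$ and
$I_{j-1}-I_{j-2}\ge d_{j-1}=t_{j-2}$. Hence
\begin{equation}
2I_{j-1}+\min\{I_{j-1}-I_{j-2},2I_{j-2}\}\ge3t_{j-2}-4\varepsilon
=d_j-4\varepsilon>u,
\end{equation}
which is the hypothesis of Lemma~\ref{two}. In either case we conclude that
\begin{equation} \label{power}
v_{\rho}(\Phi_l)=p^{l-j}u<p^{l-j}d_j\qquad(j\le l\le k).
\end{equation}

It remains to pass from $v_{\rho}(\Phi_l)$ to $\delta_l$. If $m_i\mid n$
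then $v(x_n)\ge a_i>\rho$ by (\ref{Gbound}). If $m_i\nmid n$ then
$\min\{\rho,v(x_n)\}\ge\omega(n)$ by (\ref{omega}) and (\ref{Gbound}).
Suppose $\Phi_l$ has a root in $B(\rho)$ for some $j\le l\le k$. Then by
Lemma~\ref{orbit}, (\ref{bsum}), and (\ref{balance}) we get
\begin{equation}
v_{\rho}(\Phi_l)\ge p^{l-i}(b_i+\rho)=p^{l-j}d_j,
\end{equation}
contrary to (\ref{power}). Hence $\Phi_l$ has no root in $B(\rho)$, and so
$\delta_l=v_{\rho}(\Phi_l)=p^{l-j}u$. \qed\medskip

\noindent{\em Proof of Theorem~\ref{main}:} Assume $k\ge w+2$. Let $f$ be
the polynomial given by Proposition~\ref{reduce}, and let $C$ be the
completion of an algebraic closure of $\F(\!(X)\!)$. Then $\delta_k=e$.

We first verify the hypothesis of Proposition~\ref{growth}. If $r=1$ then
the constant and linear coefficients of $G_0=f(x)-x$ are divisible by $X$,
so $v_{1/2}(G_0)\ge1$. Suppose $r>1$. By Hensel's lemma we have
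$\beta_0\in X\F[[X]]$. Set $\lambda=f'(\beta_0)$; then $c=v(\lambda^r-1)$
is a positive integer. By (\ref{fixed}) we have
\begin{equation}
v_1(\Phi_k)\le v(\Phi_k(\beta_0))=(p-1)p^{k-1}c.
\end{equation}
If $c<r$ then this is less than $m_k$, so by Lemma~\ref{orbit} the
polynomial $\Phi_k$ has no root in $B(1)$. But then
$e=v(\Phi_k(0))=v(\Phi_k(\beta_0))$ is divisible by $p^{k-1}$, which
contradicts $k\ge w+2$. Hence $v(\Phi_0(\beta_0))=c\ge r$. If $\Phi_0$ has
no root in $B(1)$ this gives $v_1(\Phi_0)\ge r$, and otherwise the same
inequality follows from Lemma~\ref{orbit}. Thus $v_1(G_0)\ge r+1$.

Let $j$ be as in Proposition~\ref{growth}. Then $e=p^{k-j}\delta_j$, and
$\delta_j$ is an integer because $\Phi_j(0)\in\F[[X]]$. It follows that
$j\ge k-w\ge2$. Therefore by Proposition~\ref{growth}(b),
\begin{equation}
e>p^{k-j}s(p-1)^2(2p-1)^{j-2}\ge p^ws(p-1)^2(2p-1)^{k-w-2}.
\end{equation}
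Dividing by $p^w$ gives (\ref{bound}). \qed

\section{Constructing long cycles} \label{long}

To prove Theorem~\ref{exist} we go from characteristic $p$ back to
characteristic 0. The first part uses only local class field theory and the
conductor-discriminant formula (see \cite{Se}), together with
interpolation. \medskip

\noindent{\em Proof of Theorem~\ref{exist}(a):} Set $m=rp^k$ and
$c=p^{k-1}+1$. The group $(1+T\F[[T]])/(1+T^c\F[[T]])$ has exponent $p^k$,
so it has a character of order $p^k$. Multiply this character by a
character of $\F^{\times}$ of order $r$, and extend the product to
$\F(\!(T)\!)^{\times}$ by mapping $T$ to 1. By class field theory we get a
totally ramified cyclic extension $\F(\!(X)\!)/\F(\!(T)\!)$ of degree $m$
whose characters all have conductor at most $c$. A generator for the Galois
group maps $X$ to a power series $\tau(X)\in\F[[X]]$ such that $\tau'(0)$
has order $r$. The valuation of the different satisfies
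\begin{equation} \label{diff}
\sum_{n=0}^{m-2}v(\tau^{\circ(m-1)}(X)-\tau^{\circ n}(X))\le(m-1)c<e.
\end{equation}

Choose $f_0\in xW[x]$ which is congruent to $\tau(x)$ modulo $(p,x^e)$. Let
$\pi$ be a uniformizer for $K$ and set $y_n=f_0^{\circ n}(\pi)$. The
isomorphism $\O_K/(p)\cong\F[X]/(X^e)$ which carries $\pi$ to $X$ carries
$y_n$ to $\tau^{\circ n}(X)$. Hence $y_m\equiv y_0\pmod{p}$, and by
(\ref{diff}) the points $y_0,\dots,y_{m-1}$ are distinct. Set
$N(x)=\prod_{n=0}^{m-2}(x-y_n)$ and
\begin{equation}
f(x)=f_0(x)+\frac{y_0-y_m}{N(y_{m-1})}\,N(x).
\end{equation}
By (\ref{diff}) the coefficient of $N(x)$ lies in $\P_K$. Since $f$
permutes $y_0,\dots,y_{m-1}$ cyclically, $f(x+\pi)-\pi$ has type $(r,k)$.
\qed\medskip

\noindent{\em Proof of Theorem~\ref{exist}(b):} Write $d=(p-1)a+b$ with
$a\ge1$ and $b\ge0$, and set
\begin{equation}
f(x)=x+X^a+X^{a+b}x^{p-1}\in W[[X]][x].
\end{equation}
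Take $r=1$ and let $D_j(X)=\Phi_j(0)$. Since $f(x)\equiv x\pmod{X}$ we have
$D_j(0)=p$. We will show that the reduction of $D_j$ modulo $p$ has
valuation $p^{j-1}d$.

Reduce $f$ modulo $p$ and conjugate by $x\mapsto\mu x$, where
$v(\mu)=\varepsilon-b/(p-1)$ and $\varepsilon>0$ is small. We get
$h(x)=x+g(x)$, where $g(x)=\alpha(1+cx^{p-1})$, $\alpha=X^a/\mu$, and
$c=X^b\mu^{p-1}$. Here $c\alpha^{p-1}=X^d$ and $|\alpha|<|c|<1$. Since
$\partial^{p-1}(1/g)=\alpha^{-1}(c+O(|c|^2))$, it follows from (\ref{curv})
that $h^{\circ p}(x)-x$ is nearly constant with norm $|c\alpha^p|$. In the
notation of Lemma~\ref{stable} we have
$\gamma/\eta=|X^d|>|\alpha|^p\ge\eta^{p(p-1)}$. The lemma now gives the
required valuations.

By the Weierstrass preparation theorem, $D_j$ is a unit times an Eisenstein
polynomial of degree $p^{j-1}d$. Hence $W[[X]]/(D_k)$ is the ring of
integers of a field with ramification index $p^{k-1}d$, and the images of
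$X,D_1,\dots,D_{k-1}$ in this ring are nonzero. Therefore the image of $f$
has type $(1,k)$. \qed\medskip

\noindent{\em Proof of Corollary~\ref{special}:} Part (a) follows from
Theorem~\ref{main} and Theorem~\ref{exist}(b). For (b) set $k=k(K)$. By
Theorem~\ref{main} we have $(2p-1)^{k-2}<e$, and hence
$p^{k-2}<e^{\theta}$. Since there is no polynomial of type $(1,k+1)$,
Theorem~\ref{exist}(a) gives $e<p^{k+1}(p^k+1)\le2p^{2k+1}$. \qed\medskip

We close by showing that equality can hold in Proposition~\ref{growth}(a).
We use the quadratic polynomials whose periodic points were located by
Lindahl and Rivera-Letelier \cite{LR}. In the following statement $r=s=1$.

\begin{prop} \label{sharp}
Let $p$ be odd, let $f(x)=(1+X)x+x^2\in\F[[X]][x]$, and set $c=2(p-1)/p$.
For each $k\ge1$ the roots of $\Phi_k$ with positive valuation are simple
and form a single cycle of length $p^k$. Each such root $\alpha$ satisfies
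$v(G_0(\alpha))=c$, and $v(\Phi_l(\alpha))=cd_l$ for $1\le l<k$.
\end{prop}

\proof The series $x+x^2$ is minimally ramified \cite[Exemple~3.19]{RL};
that is, the reduction of $G_k$ vanishes to order $2+p+\dots+p^k$ at 0.
Hence $\Phi_k$ has $p^k$ roots with positive valuation, counted with
multiplicity. We prove the proposition by induction on $k$, together with
the statement that the multiplier $\lambda_k$ of the cycle satisfies
$v(\lambda_k-1)=cpt_{k-1}$.

The fixed points $0,-X$ of $f$ have multipliers $1\pm X$. So by
(\ref{fixed}) and the inductive hypothesis we have
$v(\Phi_k(\beta))=(p-1)p^{k-1}$ if $\beta$ is a fixed point, and
$v(\Phi_k(\beta))=cp^{k-l}d_l$ if $\beta$ lies in the cycle of length $p^l$
with $1\le l<k$. In particular, $\Phi_k$ does not vanish at these points,
so its $p^k$ roots with positive valuation form a single cycle. Since $f$
is an isometry of the open unit disc, $v(G_l(\alpha))$ is constant along
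this cycle. By the symmetry of the resultant of two Weierstrass polynomials
we get
\begin{equation}
p^kv(G_0(\alpha))=2(p-1)p^{k-1},\qquad
p^kv(\Phi_l(\alpha))=p^l\cdot cp^{k-l}d_l.
\end{equation}
This gives the stated valuations, and hence $v(G_l(\alpha))=ca_l$ for
$l<k$. It follows that $v(f^{\circ n}(\alpha)-\alpha)=c\,\omega(n)$ for
$0<n<p^k$, so $v(\Phi_k'(\alpha))=cb_k$ by (\ref{bsum}). Therefore
$\lambda_k-1=G_{k-1}(\alpha)\Phi_k'(\alpha)$ has valuation
$c(a_{k-1}+b_k)=cpt_{k-1}$. \qed\medskip

Since $G_0(\alpha)=\alpha(\alpha+X)$ and $c<2$, we have
$v(\alpha)=v(\alpha+X)=c/2$. Hence if we move $\alpha$ to the origin and
divide $v$ by $c$, then Proposition~\ref{growth} applies with $j=k$, and
$\delta_l=d_l$ for all $l<k$. For odd $p$, any improvement on the base
$2p-1$ in Theorem~\ref{main} by this method must therefore make further use
of the fact that the periodic point is defined over $K$.

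\end{document}
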